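\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,amscd}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{maintheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\DB}[1]{\underline{\Omega}^0_{#1}}
\newcommand{\sExt}{\mathcal{E}\!\mathit{xt}}
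\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\depth}{depth}

\begin{document}

\title[Du Bois singularities via classical Hodge theory]
{Local cohomology of Du Bois singularities via classical Hodge theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Ma, Schwede and Shimomoto that
$H^i_\m(S)\to H^i_\m(S_{\red})$ is onto for all $i$ whenever $(S,\m)$ is a
local ring, essentially of finite type over $\bC$, whose reduction is Du~Bois.
The proof covers non-reduced pairs and includes the injectivity theorem of
Kov\'acs and Schwede. It uses neither cyclic covers nor mixed Hodge theory.
Instead we delete one general hypersurface, and lift cohomology classes by
representing them as antiholomorphic forms on a hyperresolution.
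\end{abstract}

\maketitle

\section{Introduction}

Du~Bois singularities grew out of the work of Deligne \cite{Del74} and Du~Bois
\cite{DB81} on the cohomology of singular varieties. On a projective Du~Bois
variety $X$, every class in $H^i(X,\cO_X)$ comes from singular cohomology, and
so it extends to every nilpotent thickening of $X$. Ma, Schwede and Shimomoto
found a local counterpart of this fact. It is the Key Lemma of \cite{MSS17},
and the property it expresses was later studied by Koll\'ar and Kov\'acs under
the name \emph{liftable local cohomology} \cite{KK20}. The purpose of this
paper is to give a simpler proof, in the full generality of
\cite[Lemma 3.3]{MSS17}.

\begin{maintheorem}[Theorem~\ref{thm.main}]
Let $J$ and $N$ be ideals of a local ring $(S,\m)$ essentially of finite type
over $\bC$, with $N$ nilpotent, and put $S'=S/N$. If the pair $(S',S'/JS')$ is
Du~Bois, then
\[
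H^i_\m(J)\longrightarrow H^i_\m(JS')
\]
is onto for all $i$. In particular, the maps
$H^i_\m(S)\to H^i_\m(S_{\red})$ are onto when $S_{\red}$ is Du~Bois.
\end{maintheorem}

In \cite{MSS17} this is deduced from a non-reduced version of the injectivity
theorem of Kov\'acs and Schwede \cite[Theorem 3.3]{KS16a},
\cite[Theorem 3.2]{KS16b}, which is where the difficulty lies. We know of two
approaches to that theorem. The first \cite{KS16a,KS16b,MSS17}, extended to
higher Du~Bois complexes in \cite{Kov25}, constructs a cyclic cover, computes
its Du~Bois complex, and applies the degeneration theorem of Deligne and
Du~Bois to the cover. The second rests on Saito's mixed Hodge modules:
Musta\c{t}\u{a} and Popa use strictness for direct images
\cite[Theorem A]{MP22}, while Chen, Dirks and Olano use strictness for duality
\cite{CDO26}. Other arguments are available at an isolated non-Du~Bois point
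\cite{Kov99,Sch09,GM22}, but that hypothesis fails for $S$ as soon as its
nilradical has positive-dimensional support.

Like the first approach, ours goes through a global statement: for closed
subschemes $Z\subseteq X\subseteq\bP^r$ and $n\geq 1$, the map
\begin{equation}\label{eq.global}
H^i\big(X,\cI_Z(-n)\big)\longrightarrow \bH^i\big(X,\DB{X,Z}(-n)\big)
\end{equation}
is onto. We prove it directly, from two observations.
\begin{enumerate}
\item If $H=V(s)$ is a general hypersurface of degree $n$, then $1/s$ is a
section of $\cI_Z(-n)$ on $U=X\setminus(Z\cup H)$. It maps $H^i_c(U,\bC)$ to
the left side of \eqref{eq.global}, and these classes already suffice. Hence
no cyclic cover is needed.
\item On a smooth projective variety, each Dolbeault class of type $(0,q)$ has
a unique antiholomorphic representative. This form is closed, and its formation
commutes with every pullback. We can therefore lift classes to singular
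cohomology on all the terms of a hyperresolution at once. Hence no mixed Hodge
theory is needed.
\end{enumerate}
The first observation removes the non-reduced cyclic covers of
\cite[Section 2.2]{MSS17} and the decomposition of their Du~Bois complexes
\cite[Lemma 3.1]{KS16b}. The second removes the filtered Du~Bois complex and
its degeneration theorem. Apart from hyperresolutions, which enter through the
definition of a Du~Bois pair, the tools that remain are the Hodge theorem for
smooth projective varieties, Bertini, GAGA, Serre vanishing and duality on
$\bP^r$, and local duality over a regular local ring.

Several ideas are taken from earlier work. The passage from \eqref{eq.global}
to a local statement, by duality and Serre vanishing, is due to Kov\'acs and
Schwede \cite{KS16a}. Lifting through nilpotents by means of the constant sheaf
goes back to Du~Bois and Jarraud \cite{DJ74} and is also used in \cite{MSS17}.
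Observation (1) has a classical model in the topological proof of Kodaira
vanishing, where no cover is required for a line bundle with a smooth member
(compare \cite{Ram72}); compactly supported cohomology plays a similar role in
\cite{Kov11,Fuj13}. The facts in (2) are classical, and double complexes of
smooth forms were used for normal crossing varieties in
\cite[Section 4]{GS75}. Our contribution is to notice that (1) and (2) are
enough to prove the theorem.

The proof occupies Section~\ref{sec.proof}. In Section~\ref{sec.app} we recall
how Theorems A and B of \cite{MSS17} follow from it.

\section{Preliminaries}

Schemes are separated and essentially of finite type over $\bC$, and need not
be reduced. Smooth varieties may be empty or disconnected. Constant sheaves and
differential forms are taken in the Euclidean topology; by GAGA, coherent
cohomology on a projective scheme may be computed in that topology too. For an
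open set $U\subseteq X$, we write $\bC_U$ for the constant sheaf on $U$
extended by zero to $X$. A map from $\bC_U$ to a sheaf of vector spaces is the
same thing as a section of that sheaf over $U$.

\subsection{Du Bois pairs}\label{subsec.DB}

Let $X$ be a projective scheme and $Z$ a closed subscheme, with ideal
$\cI_Z\subseteq\cO_X$. There are hyperresolutions $X_\bullet\to X_{\red}$ and
$Z_\bullet\to Z_{\red}$, together with a map $Z_\bullet\to X_\bullet$ over the
inclusion; see \cite[Expos\'e I]{GNPP88} or \cite[Chapter 5]{PS08}. Here
$X_\bullet$ and $Z_\bullet$ are semi-simplicial schemes with finitely many
nonempty terms, all smooth and projective, and both augmentations satisfy
cohomological descent for the constant sheaf.

We write $Y$ for the whole diagram $Z_\bullet\to X_\bullet$. Its \emph{terms}
are the varieties $X_k$ and $Z_k$, and each term $T$ has a map
$\pi_T\colon T\to X$. Given complexes $K(T)$ with compatible pullback maps
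along the arrows of $Y$, their \emph{total complex over $Y$} is
\[
\Cone\big(\Tot K(X_\bullet)\to \Tot K(Z_\bullet)\big)[-1].
\]
This operation preserves quasi-isomorphisms. For a compatible family of sheaves
$\cF=(\cF_T)$, we define $\bR\pi_*\cF$ by pushing compatible acyclic
resolutions forward to $X$ and taking the total complex over $Y$. We set
$H^i(Y,\cF)=\bH^i(X,\bR\pi_*\cF)$. In this notation, descent for $X_\bullet$
and $Z_\bullet$ says that pullback is a quasi-isomorphism
\begin{equation}\label{eq.descent}
\bC_{X\setminus Z}\xrightarrow{\ \sim\ }\bR\pi_*\bC_Y .
\end{equation}
The Du~Bois complex of the pair is, by definition,
$\DB{X,Z}=\bR\pi_*\cO_Y\in D^b_{\mathrm{coh}}(X)$. Pulling functions back to
$X_0$ gives the natural map $\cI_Z\to\DB{X,Z}$.

Any local ring $S$ essentially of finite type over $\bC$, with an ideal $J$,
can be written as $S=\cO_{X,x}$ with $J=\cI_{Z,x}$, for some such $(X,Z)$ and
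some point $x\in X$, not necessarily closed. To see this, take the projective
closure of an affine model. The stalk of $\DB{X,Z}$ at $x$ is independent of
all choices \cite{DB81,GNPP88}, and we denote it by $\DB{S,S/J}$.

\begin{definition}[\cite{Kov11,KS16b}]
The pair $(S,S/J)$ is \emph{Du~Bois} if $J\to\DB{S,S/J}$ is a
quasi-isomorphism. The ring $S$ is \emph{Du~Bois} if this holds for $J=S$.
\end{definition}

\subsection{Antiholomorphic forms}

Let $T$ be a smooth projective variety. Let $A(T)$ be its de~Rham complex of
complex-valued $C^\infty$ forms, and let $D(T)=(A^{0,\bullet}(T),\bar\partial)$
be its Dolbeault complex. Let $B(T)$ consist of the complex conjugates of the
global holomorphic forms, with zero differential. By the Hodge theorem, these
forms are closed and are exactly the harmonic forms of types $(0,q)$
\cite[Chapter 0, Sections 6--7]{GH78}. Thus inclusion and projection to type
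$(0,\bullet)$ are maps of complexes
\begin{equation}\label{eq.hodge}
B(T)\longrightarrow A(T)\longrightarrow D(T)
\end{equation}
\emph{whose composite is a quasi-isomorphism}. Neither map involves a metric,
and both commute with pullback along any morphism of smooth projective
varieties. This is all the Hodge theory that we use.

\section{Surjectivity on local cohomology for Du Bois pairs}\label{sec.proof}

In the next two lemmas, $Z\subseteq X$ are arbitrary closed subschemes of
$P=\bP^r$. We first prove the global statement.

\begin{lemma}\label{lem.global}
The map $H^i(X,\cI_Z(-n))\to\bH^i(X,\DB{X,Z}(-n))$ is onto for all $i$ and all
$n\geq1$.
\end{lemma}

\begin{proof}
Take $Y$ as in Section~\ref{subsec.DB}, and let $H=V(s)\subseteq P$ be a
general hypersurface of degree $n$. By Bertini's theorem, $H_T=\pi_T^{-1}(H)$
is a smooth, possibly empty, divisor on each of the finitely many terms $T$.
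Put $U=X\setminus(Z\cup H)$, and write $\bC_{Y\setminus H}$ for the family
$(\bC_{T\setminus H_T})$. The section $1/s$ defines maps $\bC_U\to\cI_Z(-n)$
and $\bC_{T\setminus H_T}\to\cO_T(-n)$ that commute with pullback. So we have a
commutative square
\[
\begin{CD}
H^i(X,\bC_U) @>>> H^i\big(X,\cI_Z(-n)\big)\\
@V{\alpha}VV @VVV\\
H^i(Y,\bC_{Y\setminus H}) @>{\beta}>> H^i\big(Y,\cO_Y(-n)\big).
\end{CD}
\]
By the projection formula, the right arrow is the map in the statement. It is
enough to show that $\alpha$ and $\beta$ are onto.

The map $\alpha$ is induced by $\bC_U\to\bR\pi_*\bC_{Y\setminus H}$. Away from
$H$ this is the quasi-isomorphism \eqref{eq.descent}. At a point of $H$ both
sides have zero stalk, by proper base change. Hence $\alpha$ is bijective.

Multiplication by $s$ identifies $\cO_T(-n)$ with $\cO_T(-H_T)$. Then $\beta$
is induced by the inclusions
\[
\ker(\bC_T\to\bC_{H_T})\ \subseteq\ \ker(\cO_T\to\cO_{H_T}).
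\]
For $K=B,A,D$, let $K(Y,H)$ be the total complex over $Y$ of the complexes
$\Cone(K(T)\to K(H_T))[-1]$. Applying \eqref{eq.hodge} to every $T$ and every
$H_T$, we get maps
\[
B(Y,H)\longrightarrow A(Y,H)\longrightarrow D(Y,H)
\]
whose composite is a quasi-isomorphism. The second map is therefore onto in
cohomology. It induces $\beta$, because the de~Rham and Dolbeault complexes of
sheaves are fine resolutions of $\bC$ and $\cO$, and the projection between
them extends the inclusion $\bC\subseteq\cO$.
\end{proof}

We now dualize, as in \cite{KS16a}. We regard $\cI_Z$ and $\DB{X,Z}$ as objects
of $D^b_{\mathrm{coh}}(P)$, so that only duality on projective space is
involved.

\begin{lemma}\label{lem.inj}
The map $\sExt^j_P(\DB{X,Z},\omega_P)\to\sExt^j_P(\cI_Z,\omega_P)$ is injective
for all $j$.
\end{lemma}

\begin{proof}
For $M\in D^b_{\mathrm{coh}}(P)$, the sheaves $\cE^j(M)=\sExt^j_P(M,\omega_P)$
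are coherent, and only finitely many are nonzero. For $n\gg0$ we have natural
isomorphisms
\[
H^0\big(P,\cE^j(M)(n)\big)\cong\Ext^j_P\big(M(-n),\omega_P\big)
\cong\bH^{r-j}\big(P,M(-n)\big)^*.
\]
The first holds by Serre vanishing and the local-to-global spectral sequence,
and the second is Serre duality \cite[III.5]{Har66}. Let $\cK$ be the kernel of
$\cE^j(\DB{X,Z})\to\cE^j(\cI_Z)$. By Lemma~\ref{lem.global},
$H^0(P,\cK(n))=0$ for all $n\gg0$. Since $\cK$ is coherent, $\cK=0$.
\end{proof}

The Main Theorem follows by taking stalks.

\begin{theorem}\label{thm.main}
Let $J$ be an ideal of a local ring $(S,\m)$ essentially of finite type over
$\bC$.
\begin{enumerate}
\item[(a)] The map $H^i_\m(J)\to\bH^i_\m(\DB{S,S/J})$ is onto for all $i$.
\item[(b)] Let $S'=S/N$ with $N$ a nilpotent ideal. If $(S',S'/JS')$ is a
Du~Bois pair, then $H^i_\m(J)\to H^i_\m(JS')$ is onto for all $i$.
\end{enumerate}
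\end{theorem}

\begin{proof}
Write $S=\cO_{X,x}$ and $J=\cI_{Z,x}$ with $Z\subseteq X\subseteq P=\bP^r$. The
ring $Q=\cO_{P,x}$ is regular, say of dimension $d$. Let $E$ be the injective
hull of its residue field. For a bounded complex $M$ of $Q$-modules with
finitely generated cohomology, local duality \cite[V.6.2]{Har66} gives a
natural isomorphism
\[
\bH^i_{\m_Q}(M)\cong\Hom_Q\big(\Ext_Q^{d-i}(M,Q),E\big).
\]
By Lemma~\ref{lem.inj}, the map $\Ext^{d-i}_Q(\DB{S,S/J},Q)\to\Ext^{d-i}_Q(J,Q)$
is injective. Applying the exact functor $\Hom_Q(-,E)$ proves (a).

For (b), the same diagram $Y$ serves for both pairs, and nilpotent functions
pull back to zero on it. So the natural map factors as
\[
J\longrightarrow JS'\longrightarrow\DB{S',S'/JS'}=\DB{S,S/J}.
\]
The second arrow is a quasi-isomorphism by hypothesis, and (b) follows
from~(a).
\end{proof}

The statement about $S_{\red}$ is the case $J=S$, $N=\sqrt{0}$. Part (a) is the
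Matlis dual of the injectivity theorem for non-reduced pairs
\cite[Lemma 3.2]{MSS17}, so that result is recovered as well.

\begin{remark}
For general $H$ we have $\cI_{Z\cup H}=\cI_Z(-H)$ and
$\DB{X,Z\cup H}\simeq\DB{X,Z}(-H)$, where $H$ now denotes the hypersurface
section of $X$; compare \cite[Proposition 3.18]{Kov11}. Thus
Lemma~\ref{lem.global} can be read as the \emph{untwisted} surjectivity of
\cite[Corollary 4.2]{Kov11} and \cite[Lemma 3.1]{MSS17} for the larger pair
$(X,Z\cup H)$. The proof above does not use these results. Cyclic covers extend
the surjectivity to the inverse of any semi-ample line bundle, but that extra
generality is not needed in Lemma~\ref{lem.inj}, where only high powers occur.
\end{remark}

\section{Applications to families and to Ext}\label{sec.app}

With Theorem~\ref{thm.main} in place of Lemmas 3.2 and 3.3 of \cite{MSS17}, the
applications in that paper proceed as before. We include two of them for the
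reader's convenience. The deductions are essentially those of \cite{MSS17}.

\begin{proposition}\label{prop.divisible}
Let $I$ be an ideal of a local ring $(R,\m)$ essentially of finite type over
$\bC$, and let $f\in\m$ be a nonzerodivisor on $R$ and on $R/I$. If
$(R/fR,R/(I+fR))$ is a Du~Bois pair, then $f\cdot H^i_\m(I)=H^i_\m(I)$ for all
$i$.
\end{proposition}

\begin{proof}
Since $I\cap f^nR=f^nI$, the ideal generated by $I$ in $R/f^nR$ is $I/f^nI$. By
Theorem~\ref{thm.main}(b), the surjection in
\[
0\to I/f^{n}I\xrightarrow{\ f\ }I/f^{n+1}I\to I/fI\to0
\]
stays surjective on every $H^i_\m$. So the injection stays injective. Composing
these injections, we find that
$f^n\colon H^i_\m(I/fI)\to H^i_\m(I/f^{n+1}I)$ is injective. Any
$\eta\in H^i_\m(I)$ is killed by some $f^n$. Its image in $H^i_\m(I/fI)$ is
therefore zero, which means that $\eta\in f\cdot H^i_\m(I)$.
\end{proof}

\begin{corollary}[{\cite[Theorem A]{MSS17}}]
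If a scheme $X$ has a Du~Bois effective Cartier divisor $H$ with
Cohen--Macaulay complement, then $X$ and $H$ are Cohen--Macaulay.
\end{corollary}

\begin{proof}
It suffices to treat $X$. Suppose that $X$ is not Cohen--Macaulay. Let $(R,\m)$
be the local ring at a generic point of its non-Cohen--Macaulay locus, and let
$f\in\m$ define $H$. Then $\dim R>\depth R\geq1$. The Du~Bois ring $R/fR$ is
reduced and has positive dimension, so $\depth R\geq2$. Thus $R$ is $S_2$ and
catenary, hence equidimensional \cite{Har62}. Its punctured spectrum is
Cohen--Macaulay, so $H^i_\m(R)$ has finite length for $i<\dim R$. These modules
vanish by Proposition~\ref{prop.divisible} with $I=R$ and Nakayama's lemma.
This contradicts the choice of $R$.
\end{proof}

\begin{corollary}[{\cite[Theorem B]{MSS17}}]
If $R/I$ is a Du~Bois quotient of a Gorenstein local ring $(R,\m)$ essentially
of finite type over $\bC$, then all the maps $\Ext^j_R(R/I,R)\to H^j_I(R)$ are
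injective.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm.main}(b), the maps $H^i_\m(R/I^t)\to H^i_\m(R/I)$ are onto.
By local duality, the maps $\Ext^j_R(R/I,R)\to\Ext^j_R(R/I^t,R)$ are injective.
The colimit of the targets over $t$ is $H^j_I(R)$.
\end{proof}

\begin{thebibliography}{GNPP88}

\bibitem[CDO26]{CDO26}
Q.~Chen, B.~Dirks and S.~Olano,
\emph{Filtrations on local cohomology and injectivity theorems},
arXiv:2609.16196.

\bibitem[Del74]{Del74}
P.~Deligne, \emph{Th\'eorie de Hodge III},
Publ. Math. IH\'ES \textbf{44} (1974), 5--77.

\bibitem[DB81]{DB81}
Ph.~Du~Bois, \emph{Complexe de de Rham filtr\'e d'une vari\'et\'e singuli\`ere},
Bull. Soc. Math. France \textbf{109} (1981), 41--81.

\bibitem[DJ74]{DJ74}
Ph.~Du~Bois and P.~Jarraud,
\emph{Une propri\'et\'e de commutation au changement de base des images
directes sup\'erieures du faisceau structural},
C. R. Acad. Sci. Paris S\'er. A \textbf{279} (1974), 745--747.

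\bibitem[Fuj13]{Fuj13}
O.~Fujino, \emph{Injectivity theorems}, arXiv:1303.2404.

\bibitem[GM22]{GM22}
C.~Godfrey and T.~Murayama,
\emph{Pure subrings of Du Bois singularities are Du Bois singularities},
arXiv:2208.14429.

\bibitem[GH78]{GH78}
P.~Griffiths and J.~Harris, \emph{Principles of algebraic geometry},
Wiley, 1978.

\bibitem[GS75]{GS75}
P.~Griffiths and W.~Schmid,
\emph{Recent developments in Hodge theory: a discussion of techniques and
results}, in Discrete subgroups of Lie groups and applications to moduli,
Oxford Univ. Press, 1975, 31--127.

\bibitem[GNPP88]{GNPP88}
F.~Guill\'en, V.~Navarro Aznar, P.~Pascual Gainza and F.~Puerta,
\emph{Hyperr\'esolutions cubiques et descente cohomologique},
Lecture Notes in Math. \textbf{1335}, Springer, 1988.

\bibitem[Har62]{Har62}
R.~Hartshorne, \emph{Complete intersections and connectedness},
Amer. J. Math. \textbf{84} (1962), 497--508.

\bibitem[Har66]{Har66}
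R.~Hartshorne, \emph{Residues and duality},
Lecture Notes in Math. \textbf{20}, Springer, 1966.

\bibitem[KK20]{KK20}
J.~Koll\'ar and S.~J. Kov\'acs,
\emph{Deformations of log canonical and $F$-pure singularities},
Algebr. Geom. \textbf{7} (2020), 758--780.

\bibitem[Kov99]{Kov99}
S.~J. Kov\'acs,
\emph{Rational, log canonical, Du Bois singularities: on the conjectures of
Koll\'ar and Steenbrink}, Compositio Math. \textbf{118} (1999), 123--133.

\bibitem[Kov11]{Kov11}
S.~J. Kov\'acs, \emph{Du Bois pairs and vanishing theorems},
Kyoto J. Math. \textbf{51} (2011), 47--69.

\bibitem[Kov25]{Kov25}
S.~J. Kov\'acs,
\emph{Complexes of differential forms and singularities: the injectivity
theorem}, arXiv:2505.09912.

\bibitem[KS16a]{KS16a}
S.~J. Kov\'acs and K.~Schwede, \emph{Du Bois singularities deform},
in Minimal models and extremal rays, Adv. Stud. Pure Math. \textbf{70} (2016),
49--65.

\bibitem[KS16b]{KS16b}
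S.~J. Kov\'acs and K.~Schwede,
\emph{Inversion of adjunction for rational and Du Bois pairs},
Algebra Number Theory \textbf{10} (2016), 969--1000.

\bibitem[MSS17]{MSS17}
L.~Ma, K.~Schwede and K.~Shimomoto,
\emph{Local cohomology of Du Bois singularities and applications to families},
Compos. Math. \textbf{153} (2017), 2147--2170; arXiv:1605.02755.

\bibitem[MP22]{MP22}
M.~Musta\c{t}\u{a} and M.~Popa,
\emph{Hodge filtration on local cohomology, Du Bois complex and local
cohomological dimension}, Forum Math. Pi \textbf{10} (2022), e22.

\bibitem[PS08]{PS08}
C.~Peters and J.~Steenbrink, \emph{Mixed Hodge structures}, Springer, 2008.

\bibitem[Ram72]{Ram72}
C.~P. Ramanujam, \emph{Remarks on the Kodaira vanishing theorem},
J. Indian Math. Soc. \textbf{36} (1972), 41--51.

\bibitem[Sch09]{Sch09}
K.~Schwede, \emph{$F$-injective singularities are Du Bois},
Amer. J. Math. \textbf{131} (2009), 445--473.

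\end{thebibliography}
\end{document}
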